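# Two long cycles suffice: a short proof of cutoff for random $k$-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Schramm and Zeitouni proved that, for fixed $k$, the random $k$-cycle walk on $S_n$ has a cutoff at time $(n/k)\log n$ with a window of order $n$. We give a short proof from first principles, using no characters, couplings or random graphs. The key fact is that the law of a product of two independent uniform cycles on the same set dominates half of the uniform measure on the alternating group of that set. The same proof covers every conjugacy class of fixed support size and gives cutoff in separation distance.

## 1. Introduction

Fix $k\ge2$. Let $\Gamma$ be a conjugacy class of $S_n$ whose elements move exactly $k$ points, for example the class of $k$-cycles. Let $\gamma_1,\gamma_2,\dots$ be independent and uniform on $\Gamma$, let $(N_t)$ be an independent Poisson process of rate $1$, and let $p_t$ be the law of
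$$\pi_t=\gamma_1\circ\cdots\circ\gamma_{N_t}.$$
Put $G=A_n$ if the elements of $\Gamma$ are even, and $G=S_n$ if they are odd. Let $\mu$ be the uniform measure on $G$, and set
$$d(t)=\|p_t-\mu\|_{TV},\qquad t_*=\frac nk\log n .$$

**Theorem.** *For every $k\ge2$ and $\varepsilon>0$ there are $C,n_0>0$, depending only on $k$ and $\varepsilon$, such that for all $n\ge n_0$:*

**(a)** $d(t_*-Cn)>1-\varepsilon$;

**(b)** $p_{t_*+Cn}(g)>(1-\varepsilon)\mu(g)$ *for every $g\in G$. In particular, $d(t_*+Cn)<\varepsilon$.*

For $k$-cycles, the two bounds on $d$ are exactly Theorem 1 of Berestycki, Schramm and Zeitouni [BSZ], including the window of order $n$.

### Previous results

The case $k=2$ is due to Diaconis and Shahshahani [DS]. For general $k$ there are three known approaches.

* **Coupling.** The proof in [BSZ] controls the short cycles by a system of queues and by random hypergraph estimates. It controls the long cycles by a variant of Schramm's coupling [Sc]. Berestycki and Şengül [BS] combine that coupling with curvature and hypergraph estimates to treat all classes with $k=o(n)$. Their theorem gives a window $o(t_*)$.

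* **Characters.** Hough [H] treats $k$-cycles with $k=o(n)$, with the sharp window when $k=o(n/\log n)$, by estimating Frobenius's contour integral. Nestoridi and Olesker-Taylor [NO] obtain the limit profile. Shang, Shen, Zeng and Zhang [SSZZ], following Jain and Sawhney [JS], obtain a hitting-time version. For all classes with order $n$ fixed points, Olesker-Taylor, Teyssier and Thévenin [OTT] prove cutoff using the Naruse hook formula and the Larsen–Shalev bounds, and Teyssier [T] finds the profile.

* **Entropy.** A general criterion of Pedrotti and Salez [PS] shows that a cutoff occurs, but does not locate it.

For transpositions, White [W] proved the pointwise bound (b) for the lazy walk, after finding a flaw in an argument of Matthews [M]. Francis and Nestoridi [FN] found the separation profile in that case.

### What is new

The proof of (b) has three steps.

1. The number of cycles of $\pi_t$ cannot fall below $1$. This forces a macroscopic cycle to be present, with probability bounded below, at some time $O(n)$.
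2. Two independent macroscopic cycles, when multiplied, put order $n$ points in exactly uniform order (up to parity) with probability bounded below.
3. The remaining points are absorbed one at a time, as in coupon collecting.

The new idea is Step 2. It replaces both the short-cycle analysis and the coupling of [BSZ]. A proof by characters needs the representation theory of $S_n$, a character bound uniform over all partitions, and a summation against dimension bounds. The proof here needs one greedy count and Chebyshev's inequality. **No result from the references is used.**

The proof also covers general classes of fixed support, an extension announced in [BSZ, Remark 2]. Moreover, separation distance dominates total variation, so (a) and (b) give cutoff in separation with the same time and window. To my knowledge this is new for $k\ge3$. The constants depend badly on $k$, and I do not recover the results above on growing $k$ or on limit profiles.

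**Credit for the ingredients.** The plan of randomizing order $n$ points in time $O(n)$ and then absorbing the rest is White's [W]. He carries it out for transpositions through a scheme for merging random partitions. Drift arguments like Step 1 appear in [B] and [W]. The count in Step 2 is a quantitative form of Gleason's theorem that every even permutation is a product of two full cycles (see [Hu, Proposition 4]); sharper counts are known [Bo, St, Z]. Step 3 adapts Broder's marking argument ([D, Chapter 4], [M]); a marking scheme for $k$-cycles also appears in [SSZZ]. The proof of (a) is the classical one.

## 2. Notation

We multiply measures on $S_n$ by convolution, identify a permutation with its point mass, and write $I$ for the identity. Inequalities between measures are pointwise, and they are preserved under multiplication by a nonnegative measure. If $P$ is the uniform measure on $\Gamma$, then $p_t=e^{t(P-I)}$. Both $P$ and $p_t$ are invariant under conjugation, so they commute with every measure.

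For $M\subseteq\{1,\dots,n\}$, let $S_M$ be the group of permutations fixing every point outside $M$. Put $A_M=A_n\cap S_M$ and $G_M=G\cap S_M$. We use three uniform probability measures:

* $u_M$, on $G_M$;
* $v_M$, on $A_M$;
* $c_M$, on the elements of $S_M$ that act on $M$ as a single cycle.

Call a probability measure **$j$-mixed** if it is a convex combination of measures $g\,u_M$ with $g\in S_n$ and $|M|=j$. The set $M$ may vary from term to term. Since $u_Mh=h\,u_{h^{-1}(M)}$ for $h\in S_n$, we have, for all probability measures $\alpha$ and $\beta$,
$$\kappa\text{ is $j$-mixed}\quad\Longrightarrow\quad\alpha\kappa\beta\text{ is $j$-mixed}.\tag{1}$$

Finally, put
$$\delta=\frac1{8k^4},\qquad \rho=\Big(\frac\delta2\Big)^k,\qquad \theta=\frac{\delta\rho}{2e},\qquad m=\lceil\delta n\rceil .$$
We assume that $n$ is large enough that $m\ge2k$. Then $(m-k)/n\ge\delta/2$.

## 3. Mixing order $n$ points in time $O(n)$

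Let $q(t)$ be the probability that two given distinct points lie in the same cycle of $\pi_t$. By symmetry it does not depend on the points.

**Lemma 1.** *There is a time $s\le2n$ with $q(s)\ge1/(2k^2)$.*

*Proof.* Let $\phi(t)$ be the expected number of cycles of $\pi_t$, counting fixed points. Write each nontrivial cycle of $\gamma\in\Gamma$ as
$$(x_1\,x_2\,\cdots\,x_i)=(x_1\,x_2)(x_2\,x_3)\cdots(x_{i-1}\,x_i).$$
This expresses $\gamma$ as a product of $\ell\ge1$ transpositions, where $\ell$ depends only on $\Gamma$.

A transposition either merges two cycles or splits one. So multiplying $\pi_t$ by $\gamma$ raises the number of cycles by at most $\ell$. If the $k$ points moved by $\gamma$ lie in different cycles of $\pi_t$, then all $\ell$ transpositions merge cycles, and the number falls by $\ell$. This event has probability at least $1-\binom k2q(t)$. Hence
$$\phi'(t)\le-\ell+2\ell\binom k2q(t)\le-\ell\big(1-k^2q(t)\big).$$
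If $q<1/(2k^2)$ throughout $[0,2n]$, then $\phi'\le-1/2$ there. This gives $\phi(2n)\le\phi(0)-n=0$, which is impossible. ∎

**Lemma 2.** *If $|M|=m$, then $c_Mc_M\ge\frac12v_M$. If moreover $M\subseteq W\cap W'$, then $c_Wc_{W'}\ge\frac12\alpha v_M\beta$ for some probability measures $\alpha,\beta$.*

*Proof.* We may take $M=\{1,\dots,m\}$. Fix $\sigma\in A_M$. We count the $m$-cycles $c\in S_M$ for which $\sigma c$ is also an $m$-cycle.

Choose $c(1),\dots,c(m-2)$ in turn, never closing a cycle in either of the partial injections $c$ and $\sigma c$. Each of them then splits $M$ into directed paths, possibly single points. When we choose $c(i)$, there are $m-i+1$ unused values. In each of the two partial maps, $i$ is the end of a path, and a cycle closes only if $i$ is sent to the start of that path. So at most two values are forbidden, and at least $m-i-1$ remain. In total there are at least $(m-2)!$ choices.

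Each partial map now consists of two paths. Join the two paths of $c$ to form an $m$-cycle. The permutation $\sigma c$ of $M$ then has one or two cycles. It has the same sign as $c$, so it has exactly one.

Thus $\sigma=(\sigma c)\,c^{-1}$ is a product of two $m$-cycles in at least $(m-2)!$ ways, and
$$(c_Mc_M)(\sigma)\ge\frac{(m-2)!}{((m-1)!)^2}\ge\frac1{m!}=\frac12v_M(\sigma).$$

For the second claim, let $c$ be a single cycle on a set $V$, and let $x\notin V$ and $y\in V$. Then $(x\,y)\,c$ inserts $x$ into the cycle just before $y$, and $c\,(x\,y)$ inserts it just after $y$. So if $\tau$ is the law of $(x\,y)$ for $y$ uniform in $V$, then
$$c_{V\cup\{x\}}=\tau c_V=c_V\tau .$$
Adding points one at a time gives $c_W=\alpha c_M$ and $c_{W'}=c_M\beta$. Now apply the first claim. ∎

**Proposition 3.** *For every integer $r\ge1$ there is an $m$-mixed measure $\kappa$ with*
$$p_{5rn}\ge\big(1-(1-\theta)^r\big)\,\kappa .$$

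*Proof.* We first deal with parity, by showing that
$$v_Mp_1\ge e^{-1}v_M(I+P)\ge e^{-1}\rho\,u_M\qquad\text{whenever }|M|=m.\tag{2}$$
The first inequality comes from the events $N_1=0$ and $N_1=1$. If $G=A_n$, the second holds because $v_M=u_M$. If $G=S_n$, a step lies in $S_M$ with probability $\binom mk/\binom nk\ge\rho$. Any such step is odd, so it carries $v_M$ to the uniform measure $v_M'$ on $S_M\setminus A_M$. Hence $v_M(I+P)\ge\rho(v_M+v_M')=2\rho\,u_M$, which proves (2).

Take $s$ from Lemma 1. Let $W$ be the orbit of the point $1$ under $\pi_s$, and let $h$ be the product of the other cycles of $\pi_s$. Since $p_s$ is constant on conjugacy classes, the cycle on $W$ has conditional law $c_W$ given $(W,h)$. Therefore $p_s=\mathbb E[h\,c_W]=\mathbb E[c_W\,h]$. Let $(W',h')$ be an independent copy of $(W,h)$. Then
$$p_{2s+1}=\mathbb E\big[h\,c_Wc_{W'}\,h'\big]\,p_1 .\tag{3}$$

By independence,
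$$\mathbb E|W\cap W'|=1+(n-1)q(s)^2\ge nq(s)^2\ge2\delta n.$$
Since $|W\cap W'|\le n$, the event $B=\{|W\cap W'|\ge\delta n\}$ has probability at least $\delta$. On $B$, let $M$ consist of the $m$ smallest elements of $W\cap W'$, and take $\alpha,\beta$ from Lemma 2. Using (3), the fact that $p_1$ commutes with every measure, and then (2), we get
$$p_{2s+1}\ \ge\ \frac12\,\mathbb E\big[\mathbf 1_B\,h\alpha\,v_Mp_1\,\beta h'\big]\ \ge\ \frac{\rho}{2e}\,\mathbb E\big[\mathbf 1_B\,h\alpha\,u_M\,\beta h'\big].$$
By (1), the last expectation is $\mathbb P(B)$ times an $m$-mixed measure.

Multiply by $p_{5n-2s-1}$ and use (1) again. This gives
$$p_{5n}=\theta\kappa_1+(1-\theta)\nu,$$
where $\kappa_1$ is $m$-mixed and $\nu$ is a probability measure. Expand the $r$-th power of this identity. Every term except $(1-\theta)^r\nu^r$ contains a factor $\kappa_1$, so by (1) it is a multiple of an $m$-mixed measure. These terms have total mass $1-(1-\theta)^r$. ∎

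## 4. Absorbing the remaining points

For $m\le j\le n$, let
$$b_j=(n-j)\binom j{k-1}\Big/\binom nk .$$
This is the probability that a step moves exactly one point outside a given set of size $j$. Let $T$ be a sum of independent exponential variables with rates $b_m,\dots,b_{n-1}$.

**Proposition 4.** *If $\kappa$ is $m$-mixed and $t\ge0$, then $p_t\kappa\ge\mathbb P(T\le t)\,\kappa'$ for some $n$-mixed measure $\kappa'$.*

*Proof.* Let $|M|=j$ with $m\le j<n$. For $x\notin M$, let $\Gamma_x$ be the set of $\gamma\in\Gamma$ that move $x$ and $k-1$ points of $M$, and let $P_x$ be uniform on $\Gamma_x$.

The group $G_M$ is the stabilizer of $x$ in $G_{M\cup\{x\}}$. Its left cosets in that group are the $j+1$ sets $\{g:g(x)=y\}$, for $y\in M\cup\{x\}$. Under $P_x$, the point $\gamma(x)$ is uniform on $M$ by symmetry. Hence
$$\frac{I+jP_x}{j+1}\;u_M=u_{M\cup\{x\}}.\tag{4}$$

Put $Q=(I+P)/2$. The $n-j$ sets $\Gamma_x$ are disjoint, each has $P$-measure $b_j/(n-j)$, and $b_j\le1$. So there is a probability measure $R$ with
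$$Q=\frac{b_j}2\cdot\frac1{n-j}\sum_{x\notin M}\frac{I+jP_x}{j+1}+\Big(1-\frac{b_j}2\Big)R .$$
Multiply this on the right by $u_M$ and apply (4). Since $Q\,g\,u_M=g\,Q\,u_M$, it follows that for every $j$-mixed measure $\xi$,
$$Q\xi=\frac{b_j}2\,\xi^++\Big(1-\frac{b_j}2\Big)\xi^0,\tag{5}$$
where $\xi^+$ is $(j+1)$-mixed and $\xi^0$ is $j$-mixed. Also, $Q$ preserves $n$-mixed measures, by (1).

Let $(J_i)_{i\ge0}$ be the Markov chain that starts at $m$, moves from $j$ to $j+1$ with probability $b_j/2$, and otherwise stays put. By (5) and induction on $i$,
$$Q^i\kappa=\sum_{j=m}^n\mathbb P(J_i=j)\,\kappa_{i,j},$$
where each $\kappa_{i,j}$ is $j$-mixed.

Now $p_t=e^{2t(Q-I)}=\mathbb E[Q^{N_{2t}}]$. Keeping only the terms with $j=n$ gives $p_t\kappa\ge\mathbb P(J_{N_{2t}}=n)\,\kappa'$, where $\kappa'$ is $n$-mixed and $J$ is taken independent of $N$. The process $t\mapsto J_{N_{2t}}$ jumps from $j$ to $j+1$ at rate $b_j$, so $\mathbb P(J_{N_{2t}}=n)=\mathbb P(T\le t)$. ∎

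## 5. Proof of the Theorem

**Part (b).** For $m\le j<n$, write
$$b_j=\frac{k(n-j)}n\,\lambda_j,\qquad \lambda_j=\binom j{k-1}\Big/\binom{n-1}{k-1}.$$
Here $\lambda_j$ is the probability that a uniform $(k-1)$-subset of an $(n-1)$-set lies in a given $j$-subset. Thus $\lambda_j\ge\rho$, and a union bound gives $1-\lambda_j\le k(n-j)/n$. Therefore
$$\frac1{b_j}=\frac n{k(n-j)}\Big(1+\frac{1-\lambda_j}{\lambda_j}\Big)\le\frac n{k(n-j)}+\frac1\rho,
\qquad\text{and}\qquad
\frac1{b_j}\le\frac n{\rho k(n-j)} .$$
Summing over $j$,
$$\mathbb ET=\sum_j\frac1{b_j}\le t_*+\frac{2n}\rho,\qquad \operatorname{Var}T=\sum_j\frac1{b_j^2}\le\frac{n^2}{\rho^2}.$$

Let $r\ge2$ be an integer and put $t=t_*+(r+2)n/\rho$. Chebyshev's inequality gives $\mathbb P(T\le t)\ge1-r^{-2}$. By Propositions 3 and 4,
$$p_{t+5rn}=p_t\,p_{5rn}\ge\big(1-(1-\theta)^r\big)\big(1-r^{-2}\big)\,\kappa'$$
for some $n$-mixed $\kappa'$. By definition, $\kappa'$ is a mixture of uniform measures on cosets of $G$. The left side is supported on $G$, so $\kappa'=\mu$.

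Choose $r=r(k,\varepsilon)$ so that the coefficient exceeds $1-\varepsilon$. The bound persists at all later times, because $\mu$ is stationary. So the pointwise bound in (b) holds for every $C\ge5r+(r+2)/\rho$. The bound on $d$ follows from the identity $d(t)=\sum_{g\in G}(\mu(g)-p_t(g))^+$.

**Part (a).** Fix $C$, and take $n$ large enough that $t=t_*-Cn\ge0$. Let $Z$ be the number of points moved by none of $\gamma_1,\dots,\gamma_{N_t}$.

Steps that move a given point occur at rate $k/n$. Steps that move at least one of two given points occur at rate
$$\frac{2k}n-\frac{k(k-1)}{n(n-1)}\ge\frac{2k}n-\frac{k^2}{n^2}.$$
Hence, as $n\to\infty$,
$$z:=\mathbb EZ=ne^{-kt/n}=e^{kC},\qquad \mathbb E[Z(Z-1)]\le z^2e^{tk^2/n^2}=z^2+o(1).$$
So $\operatorname{Var}Z\le2z$ for large $n$. By Chebyshev's inequality, $\pi_t$ has at least $z/2$ fixed points with probability at least $1-8/z$.

Under $\mu$ the expected number of fixed points is $1$, because $G$ is transitive. So the same event has $\mu$-probability at most $2/z$. Therefore
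$$d(t_*-Cn)\ge1-10e^{-kC}$$
for all large $n$.

Choosing first $C$ large enough for both parts, and then $n_0$, completes the proof. ∎

## References

[B] N. Berestycki, Emergence of giant cycles and slowdown transition in random transpositions and $k$-cycles, *Electron. J. Probab.* 16 (2011), 152–173.

[BSZ] N. Berestycki, O. Schramm and O. Zeitouni, Mixing times for random $k$-cycles and coalescence-fragmentation chains, *Ann. Probab.* 39 (2011), 1815–1843.

[BS] N. Berestycki and B. Şengül, Cutoff for conjugacy-invariant random walks on the permutation group, *Probab. Theory Related Fields* 173 (2019), 1197–1241.

[Bo] G. Boccara, Nombre de représentations d'une permutation comme produit de deux cycles de longueurs données, *Discrete Math.* 29 (1980), 105–134.

[D] P. Diaconis, *Group Representations in Probability and Statistics*, IMS, 1988.

[DS] P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 159–179.

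[FN] P. E. Francis and E. Nestoridi, Limit profiles for separation distance, arXiv:2605.19084.

[H] B. Hough, The random $k$ cycle walk on the symmetric group, *Probab. Theory Related Fields* 165 (2016), 447–482.

[Hu] D. Husemoller, Ramified coverings of Riemann surfaces, *Duke Math. J.* 29 (1962), 167–174.

[JS] V. Jain and M. Sawhney, Hitting time mixing for the random transposition walk, *Probab. Theory Related Fields* (2026).

[M] P. Matthews, A strong uniform time for random transpositions, *J. Theoret. Probab.* 1 (1988), 411–423.

[NO] E. Nestoridi and S. Olesker-Taylor, Limit profiles for reversible Markov chains, *Probab. Theory Related Fields* 182 (2022), 157–188.

[OTT] S. Olesker-Taylor, L. Teyssier and P. Thévenin, Sharp character bounds and cutoff for symmetric groups, arXiv:2503.12735.

[PS] F. Pedrotti and J. Salez, A new cutoff criterion for non-negatively curved chains, preprint, 2025.

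[Sc] O. Schramm, Compositions of random transpositions, *Israel J. Math.* 147 (2005), 221–243.

[SSZZ] C. Shang, J. Shen, J. Zeng and X. Zhang, Hitting time mixing for random $k$-cycles, arXiv:2607.19658.

[St] R. P. Stanley, Factorization of permutations into $n$-cycles, *Discrete Math.* 37 (1981), 255–262.

[T] L. Teyssier, Cutoff profiles for conjugacy invariant random walks on symmetric groups, arXiv:2605.28770.

[W] G. White, A strong stationary time for random transpositions, arXiv:1910.00770.

[Z] D. Zagier, On the distribution of the number of cycles of elements in symmetric groups, *Nieuw Arch. Wisk.* (4) 13 (1995), 489–495.
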